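\documentclass[reqno]{amsart}
\usepackage{amssymb,bm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\hQ}{\widehat{Q}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Stokes equations under slip boundary conditions]{A short proof of local boundary estimates for nonstationary Stokes equations under slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local estimates of Dong and Kwon for nonstationary Stokes equations with variable viscosity coefficients near a curved boundary under slip boundary conditions. The perturbation argument for the vorticity is carried out in the sum of two Lebesgue spaces. The Hessian has finite norm in this space from the start, so one absorption gives both its higher integrability and the estimate. The proof quotes no result on Stokes equations, and it works under weaker hypotheses.
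\end{abstract}

\maketitle

\section{Introduction}

We study the regularity, near a curved part of the boundary, of solutions to
\begin{equation}\label{eq:Stokes}
\partial_t u-a^{ij}D_{ij}u+\nabla p=f,\qquad \Div u=g.
\end{equation}
The space variable ranges over a domain $\Omega\subset\R^d$, $d\geq2$, and repeated indices are summed. The coefficients are measurable on $\R^{d+1}$ and satisfy, for some $\nu\in(0,1)$,
\begin{equation}\label{eq:elliptic}
a^{ij}\xi_i\xi_j\geq\nu|\xi|^2\quad(\xi\in\R^d),\qquad |a^{ij}|\leq\nu^{-1}.
\end{equation}
Let $n$ be the outward unit normal, and let $\mathbb{D}(u)$ and $\bm\omega$ be the symmetric and skew-symmetric parts of $\nabla u$. We consider the Navier conditions with a slip matrix $\mathcal A(t,x)$,
\begin{equation}\label{eq:Navier}
u\cdot n=0,\qquad [2\mathbb D(u)n+\mathcal Au]_{\mathrm{tan}}=0\quad\text{on }\partial\Omega,
\end{equation}
and their special case
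\begin{equation}\label{eq:vorticity-bc}
u\cdot n=0,\qquad \bm\omega n=0\quad\text{on }\partial\Omega.
\end{equation}
On the hyperplane $\{x_d=0\}$, \eqref{eq:vorticity-bc} becomes the Lions conditions
\begin{equation}\label{eq:Lions}
u^d=0,\qquad D_du^k=0\quad(k<d).
\end{equation}

Whether $D^2u$ can be estimated locally without the pressure depends on the boundary condition. Such estimates fail under the no-slip condition \cite{CK20}, and also under \eqref{eq:Navier} on a flat boundary with a positive friction coefficient \cite{CLT24}. For coefficients with small mean oscillation in $x$, Dong and Phan \cite{DP21} proved an interior a priori estimate in $L_{s,q}$, and Dong, Kim, and Phan \cite{DKP22} proved the boundary version under \eqref{eq:Lions}. Dong and Kwon \cite{DK23} showed that in both cases it is enough to know beforehand that $D^2u\in L_{q_0}$ for some $q_0>1$.

Curved boundaries were treated by Dong and Kwon in \cite{DK24}. They obtained a pressure-free Hessian estimate under \eqref{eq:vorticity-bc}, and an a priori estimate involving the pressure under \eqref{eq:Navier}. For $a^{ij}=\delta^{ij}$, $g=0$, and scalar friction, Chen, Liang, and Tsai \cite{CLT25} later proved the second estimate for weak solutions.

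The proof of the first theorem in \cite{DK24} starts from the flat theory of \cite{DKP22,DK23}. It then uses weighted solvability of a perturbed Stokes system, a regularity lemma derived from it, mollification, and weak compactness. The proof of the second theorem adds anisotropic trace spaces, inhomogeneous boundary problems for the heat equation, and Agmon's method. The purpose of this paper is to prove both theorems without these tools. Apart from classical real analysis, we quote one result, on scalar parabolic equations (Theorem \ref{thm:scalar}).

\subsubsection*{Outline of the proofs}
Flattening the boundary produces errors that are small multiples of $|D^2u|$. They cannot be absorbed in $L_{s,q}$, because $\norm{D^2u}{L_{s,q}}$ is not yet known to be finite. We absorb them in the norm
\[
\norm{h}{X_\lambda}=\inf\bigl\{\norm{h_1}{L_{s,q}}+\lambda\norm{h_2}{L_{q_0}}:h=h_1+h_2\bigr\}.
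\]
This norm is finite for $D^2u$ and for the data. Maximal functions and singular integrals are bounded in it uniformly in $\lambda$, and it increases to the $L_{s,q}$ norm as $\lambda\to\infty$. An a priori estimate in $X_\lambda$ is therefore already a regularity theorem.

For \eqref{eq:Navier}, we multiply the velocity by a matrix close to the identity to obtain \eqref{eq:Lions}. This adds a small multiple of $\nabla p$ to the force, and $\nabla p$ is controlled by a Poisson equation.

Several ingredients are borrowed. Estimating the mean oscillation of the gradient of the vorticity is the approach of \cite{DP21,DKP22}, which follows Krylov \cite{K07}. The reflection and the form of the frozen vorticity equation are from \cite{DKP22}. Pulling back $u$ as a one-form, by a chart whose last coordinate direction is normal to the boundary, is the idea of \cite{DK24}. We prove what we need from these works. The norm of $X_\lambda$ is Peetre's $K$-functional, and using two spaces at once to raise integrability is familiar from regularity lifting; see, e.g., \cite{CL10}. Our contribution is to run the whole perturbation argument in this norm, and to deduce both theorems from one inequality.

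\subsubsection*{Organization}
Section \ref{sec:main} states the results, and Section \ref{sec:prelim} collects the tools. The key inequality is proved in Section \ref{sec:flat}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:A} and \ref{sec:B}. Appendix \ref{sec:app} concerns the compatibility condition in Theorem \ref{thm:B}.

\section{Notation and main results}\label{sec:main}

\subsection{Notation}
We write $x=(x',x_d)$ and $Q_r(t,x)=(t-r^2,t)\times B_r(x)$, and omit the center when it is the origin. A superscript $+$ denotes intersection with $\{x_d>0\}$, and $\hQ_r(z)=Q_r(z)\cap(\R\times\Omega)$. The space $L_{s,q}$ is $L_s$ in $t$ with values in $L_q$ in $x$. We set
\begin{gather*}
W^{0,k}_{s,q}=\{u:D^ju\in L_{s,q},\ 0\le j\leq k\},\qquad W^{1,2}_{s,q}=\{u\in W^{0,2}_{s,q}:\partial_tu\in L_{s,q}\},\\
\tilde W^{1,2}_{s,q}=\{u\in W^{0,2}_{s,q}:\partial_tu\in L_1\},
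\end{gather*}
with a single lower index when $s=q$. The average of $h$ over $E\subset\R^{d+1}$ is $(h)_E$, and $\osc(h;E)=(|h-(h)_E|)_E$. The average of $h(t,\cdot)$ over a ball $B$ is $[h]_B(t)$. Equations for strong solutions hold almost everywhere, and boundary conditions hold in the sense of traces.

\subsection{Main results}
The assumptions on the coefficients and the domain are those of \cite{DK24}.

\begin{assumption}[$\gamma$]\label{as:VMO}
For some $R_0>0$, we have $\bigl(|a^{ij}-[a^{ij}]_{B_r(x)}|\bigr)_{Q_r(t,x)}\leq\gamma$ whenever $(t,x)\in\R^{d+1}$, $0<r<R_0$, and $1\le i,j\le d$.
\end{assumption}

\begin{assumption}\label{as:domain}
There are $R_0^*,M>0$ with the following property. Each point of $\partial\Omega$ is the origin of a Cartesian system in which $\Omega\cap B_{R_0^*}=\{x\in B_{R_0^*}:x_d>\phi(x')\}$, where $\phi(0)=0$, $\nabla\phi(0)=0$, and $\norm{\phi}{C^{2,1}(\R^{d-1})}\leq M$.
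\end{assumption}

Throughout, $\Omega$ satisfies Assumption \ref{as:domain}, $x_0\in\partial\Omega$, and $z_0=(0,x_0)$.

\begin{theorem}\label{thm:A}
Let $s,q,q_0\in(1,\infty)$. There is $\gamma=\gamma(d,\nu,s,q,q_0)>0$ such that the following holds under Assumption \ref{as:VMO} $(\gamma)$. Let $0<r<R$, and let $(u,p)\in\tilde W^{1,2}_{q_0}(\hQ_R(z_0))^d\times W^{0,1}_1(\hQ_R(z_0))$ solve \eqref{eq:Stokes} in $\hQ_R(z_0)$, with \eqref{eq:vorticity-bc} on $Q_R(z_0)\cap(\R\times\partial\Omega)$. If $f,Dg\in L_{s,q}(\hQ_R(z_0))^d$, then $u\in W^{0,2}_{s,q}(\hQ_r(z_0))^d$ and
\[
\norm{u}{W^{0,2}_{s,q}(\hQ_r(z_0))}\leq N\Bigl(\norm{u}{L_{s,1}(\hQ_R(z_0))}+\norm{f}{L_{s,q}(\hQ_R(z_0))}+\norm{Dg}{L_{s,q}(\hQ_R(z_0))}\Bigr),
\]
where $N=N(d,\nu,s,q,R_0,R_0^*,M,r,R)$.
\end{theorem}

For the second theorem, $\mathcal A$ is bounded and Lipschitz in $(t,x)$, uniformly in the charts of Assumption \ref{as:domain}. The condition $\partial_tg=\Div G$ means that
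\begin{equation}\label{eq:compat}
\int_{\hQ_R(z_0)}g\,\partial_t\varphi\,dxdt=\int_{\hQ_R(z_0)}G\cdot\nabla\varphi\,dxdt\quad\text{for all }\varphi\in C_0^\infty(Q_R(z_0)).
\end{equation}

\begin{theorem}\label{thm:B}
In Theorem \ref{thm:A}, replace \eqref{eq:vorticity-bc} by \eqref{eq:Navier}. Assume in addition that $\partial_tu\in L_{q_0}(\hQ_R(z_0))^d$, that $p\in L_{s,1}(\hQ_R(z_0))$, and that \eqref{eq:compat} holds with $G\in L_{s,q}(\hQ_R(z_0))^d$. Then
\[
\norm{u}{W^{1,2}_{s,q}(\hQ_r(z_0))}+\norm{\nabla p}{L_{s,q}(\hQ_r(z_0))}\leq N\Bigl(\norm{|u|+|p|}{L_{s,1}(\hQ_R(z_0))}+\norm{|f|+|Dg|+|G|}{L_{s,q}(\hQ_R(z_0))}\Bigr),
\]
where $N$ now also depends on $\mathcal A$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem \ref{thm:A} contains \cite[Theorem 2.4]{DK24}, where $\partial_tu\in L_{q_0}$ is required. The norm $\norm{u}{L_{s,1}}$ is finite because $u,\partial_tu\in L_1$.
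\item With $q_0=\min\{s,q\}$, Theorem \ref{thm:B} gives \cite[Theorem 2.5]{DK24}. There the left-hand side is assumed finite on $\hQ_R(z_0)$, and $\mathcal A$ has two derivatives in $x$.
\item As in \cite[Theorem 1.4]{DKP22}, the test functions in \eqref{eq:compat} need not vanish on $\R\times\partial\Omega$. The hypothesis $\partial_tg=\Div G$ in \cite[Theorem 2.5]{DK24} has to be read in this way, since the estimate is false otherwise; see Appendix \ref{sec:app}.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We fix $s,q,q_0\in(1,\infty)$. In Sections \ref{sec:prelim} and \ref{sec:flat}, constants $N$ depend only on $d$, $\nu$, and the exponents, unless stated otherwise. \emph{No constant in this paper depends on $\lambda$.}

\subsection{The sum of two Lebesgue spaces}
For $\lambda\geq1$, let $X=X_\lambda$ be $L_{s,q}(\R^{d+1})+L_{q_0}(\R^{d+1})$ with the norm given in the introduction. We write $\norm{h}{X(E)}=\norm{1_Eh}{X}$. The dual of a sum is the intersection of the duals \cite[Theorem 2.7.1]{BL76}. Hence, after truncating the test function,
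\begin{equation}\label{eq:dual}
\norm{h}{X}=\sup\Bigl\{\Bigl|\int h\psi\Bigr|:\psi\in L_\infty,\ \norm{\psi}{X'}\leq1\Bigr\},\qquad
\norm{\psi}{X'}=\max\bigl\{\norm{\psi}{L_{s',q'}},\lambda^{-1}\norm{\psi}{L_{q_0'}}\bigr\}.
\end{equation}
The norm of $X$ is monotone in $|h|$. A sublinear operator bounded on both $L_{s,q}$ and $L_{q_0}$ is bounded on $X$, with the larger of the two bounds. A bounded, compactly supported $\psi$ with $\norm{\psi}{L_{s',q'}}\leq1$ is admissible in \eqref{eq:dual} for large $\lambda$. Therefore
\begin{equation}\label{eq:limit}
\norm{h}{L_{s,q}}=\sup_{\lambda\geq1}\norm{h}{X_\lambda}\quad\text{for every }h\in X,
\end{equation}
where both sides may be infinite.

Let $\mathcal M_\ell h(z)=\sup_{Q\ni z}(|h|^\ell)_Q^{1/\ell}$, with the supremum over parabolic cylinders. The maximal operator $\mathcal M_1$ is bounded on every mixed-norm space with exponents in $(1,\infty)$; see \cite[Corollary 2.6]{DK18}. Thus $\mathcal M_1$ is bounded on $X'$, and $\mathcal M_\ell$ is bounded on $X$ for $1\le\ell<\min\{s,q,q_0\}$.

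A \emph{box of size $\delta$} is the product of a time interval of length $\delta^2$ and a cube of side $\delta$. It splits into $2^{d+2}$ boxes of size $\delta/2$, and repeated splitting produces its \emph{descendants}. The next lemma is a local Fefferman--Stein inequality, with the known proof by duality; compare \cite[Chapter IV, \S2]{S93} and \cite{L10}.

\begin{lemma}\label{lem:FS}
Let $\mathcal G$ be a finite family of disjoint boxes, $h\in L_{q_0}$, and $H\in X$. Suppose that $\osc(h;C)\leq H$ on $C$ whenever $C$ is a member of $\mathcal G$ or a descendant of one. Then
\[
\Bigl\Vert\sum_{C\in\mathcal G}(h-(h)_C)1_C\Bigr\Vert_X\leq N\norm{H}{X}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be bounded, and put $I(C)=\int_C(h-(h)_C)\psi$. Fix $C$ with $\alpha:=(|\psi|)_C>0$. Let $C_j$ be the maximal descendants of $C$ with $(|\psi|)_{C_j}>2\alpha$, and let $S=C\setminus\bigcup_jC_j$. Then $|S|\geq|C|/2$, $|\psi|\leq2\alpha$ a.e.\ on $S$, and $(|\psi|)_{C_j}\leq2^{d+3}\alpha$. Hence
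\begin{align*}
\Bigl|I(C)-\sum_jI(C_j)\Bigr|&=\Bigl|\int_S(h-(h)_C)\psi+\sum_j(\psi)_{C_j}\int_{C_j}(h-(h)_C)\Bigr|\\
&\leq2^{d+4}|S|\,\alpha\osc(h;C)\leq N\int_SH\mathcal M_1\psi.
\end{align*}
Repeat this in each $C_j$. The averages of $|\psi|$ at least double in each generation, so there are finitely many generations. The sets $S$ are disjoint, and thus
\[
\sum_{C\in\mathcal G}|I(C)|\leq N\int|H|\,\mathcal M_1\psi\leq N\norm{H}{X}\norm{\psi}{X'}.
\]
Now apply \eqref{eq:dual}.
\end{proof}

\subsection{Local estimates for the Laplacian}

\begin{lemma}\label{lem:Laplace}
Let $0<r<R\leq1$, $\delta=R-r$, and $w\in L_{s,1}(Q_R)$. If $w\in W^{0,2}_{q_0}(Q_R)$, then
\begin{equation}\label{eq:Laplace}
\norm{D^jw}{X(Q_r)}\leq N\delta^{2-j}\norm{\Delta w}{X(Q_R)}+N\delta^{-d-2}\norm{w}{L_{s,1}(Q_R)},\qquad j=0,1,2.
\end{equation}
If instead $\Delta w=\Div H$ in $Q_R$ with $H\in X$, then
\begin{equation}\label{eq:Poisson}
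\norm{Dw}{X(Q_r)}\leq N\norm{H}{X(Q_R)}+N\delta^{-d-2}\norm{w}{L_{s,1}(Q_R)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the fundamental solution of $\Delta$, multiplied by a function in $C_0^\infty(B_1)$ that equals one near the origin. Then $h=\Delta(K*h)+\eta*h$ for some $\eta\in C_0^\infty(B_1)$. Put $K_\delta=\delta^{2-d}K(\cdot/\delta)$ and $\eta_\delta=\delta^{-d}\eta(\cdot/\delta)$. With convolutions taken in $x$,
\[
w=K_\delta*\Delta w+\eta_\delta*w\quad\text{in }Q_r,
\]
and only values in $Q_R$ are involved. For $1<m<\infty$, the operator $h\mapsto D^j(K_\delta*h)$ has norm at most $N\delta^{2-j}$ on $L_m(\R^d)$. Indeed, by scaling take $\delta=1$, and use $K,DK\in L_1$ for $j\leq1$ and the Calder\'on--Zygmund inequality for $j=2$. The same bound then holds on $X$. Finally, $|D^j(\eta_\delta*w)(t,x)|\leq N\delta^{-d-j}\norm{w(t,\cdot)}{L_1(B_R)}$. Both estimates follow.
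\end{proof}

We also use the standard iteration lemma.

\begin{lemma}\label{lem:iteration}
Let $\mathsf A\geq0$ be bounded on $(0,\rho]$, and let $\mathsf A(r)\leq\frac12\mathsf A(R)+(R-r)^{-d-4}\mathsf D$ for $0<r<R\leq\rho$. Then $\mathsf A(r)\leq N(d)(\rho-r)^{-d-4}\mathsf D$ for $0<r<\rho$.
\end{lemma}

\begin{proof}
Iterate along $r_k=\rho-\theta^k(\rho-r)$, where $\theta^{d+4}=2/3$.
\end{proof}

\subsection{Scalar equations with layered coefficients}
Call a measurable matrix $b=(b^{ij}(t,x_d))$ \emph{layered} if
\[
b^{ij}\xi_i\xi_j\geq\nu|\xi|^2,\qquad|b^{ij}|\leq2\nu^{-1},\qquad b^{dd}=b^{dd}(t),\qquad b^{dj}=0\quad(j<d).
\]
Set $\mathcal L_bw=D_i(b^{ij}D_jw)$. The $i$th row of $b$ does not depend on $x_i$, so $\mathcal L_bw=b^{ij}D_{ij}w$ for $w\in W^{0,2}_1$. The following is a special case of the solvability theorem of Dong and Kim \cite{DK11}; see also the appendix of \cite{D12}.

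\begin{theorem}\label{thm:scalar}
Let $b$ be layered, $1<m<\infty$, and $\Pi=(-\infty,0)\times\R^d$. If $F\in L_m(\Pi)^d$ vanishes for $t<-1$, there is a unique $w\in W^{0,1}_m(\Pi)$ that vanishes for $t<-1$ and satisfies $\partial_tw-\mathcal L_bw=\Div F$ in the sense of distributions. Moreover, $\norm{Dw}{L_m(\Pi)}\leq N(d,\nu,m)\norm{F}{L_m(\Pi)}$.
\end{theorem}

We deduce a mean oscillation estimate. It is a scalar form of the H\"older estimate in \cite[Lemma 3.2]{DKP22}, and the tangential differentiation below is as in \cite[Theorem 3.1]{D12}.

\begin{lemma}\label{lem:osc}
Let $b$ be layered, $1<\ell<\infty$, and $Q=Q_\tau(z)$. If $w\in W^{0,1}_\ell(Q)$ satisfies $\partial_tw-\mathcal L_bw=\Div F$ in $Q$ with $F\in L_\ell(Q)^d$, then for $0<\kappa\leq1/2$,
\[
\osc(Dw;Q_{\kappa\tau}(z))\leq N\kappa^{1/2}(|Dw|^\ell)_Q^{1/\ell}+N\kappa^{-d-2}(|F|^\ell)_Q^{1/\ell}.
\]
\end{lemma}

\begin{proof}
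By translation and scaling, let $Q=Q_1$. Let $w_1$ be given by Theorem \ref{thm:scalar} with the datum $1_{Q_1}F$. Then $h=w-w_1$ solves the homogeneous equation in $Q_1$, and it suffices to show
\begin{equation}\label{eq:Holder}
[Dh]_{C^{1/4,1/2}(Q_{1/2})}\leq N\norm{Dh}{L_\ell(Q_1)}.
\end{equation}
For $\chi\in C_0^\infty(B_1)$ with integral one, the equation gives $|\frac{d}{dt}\int h\chi\,dx|\leq N\int_{B_1}|Dh|\,dx$. By the Poincar\'e inequality, after subtracting a constant we may assume $\norm{h}{L_\ell(Q_1)}\leq N\norm{Dh}{L_\ell(Q_1)}$.

We claim that if $h\in W^{0,1}_m(Q_{r_2})$, $1<m<\infty$, and $r_1<r_2\leq1$, then
\begin{equation}\label{eq:gain}
\norm{h}{W^{1,2}_m(Q_{r_1})}\leq N(d,\nu,m,r_1,r_2)\norm{h}{W^{0,1}_m(Q_{r_2})}.
\end{equation}
Take $\zeta\in C_0^\infty((-r_2^2,r_2^2)\times B_{r_2})$ equal to one on $Q_{r_1}$. In $\Pi$, the function $v=\zeta h$ satisfies
\[
\partial_tv-\mathcal L_bv=H:=h(\partial_t\zeta-b^{ij}D_{ij}\zeta)-(b^{ij}+b^{ji})D_i\zeta D_jh\in L_m.
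\]
For $k<d$, a difference quotient of $v$ in $x_k$ solves the same equation, with right-hand side $D_k$ of an average of translates of $H$. Theorem \ref{thm:scalar} gives $\norm{DD_kv}{L_m}\leq N\norm{H}{L_m}$. Consequently, $\norm{\partial_tv-b^{dd}(t)\Delta v}{L_m}\leq N\norm{H}{L_m}$. The same argument with the matrix $b^{dd}(t)I$ and $k=d$ bounds $D_{dd}v$, and the equation bounds $\partial_tv$. This proves \eqref{eq:gain}.

By the parabolic Sobolev embedding \cite[Lemma II.3.3]{LSU68}, $W^{1,2}_m\subset W^{0,1}_{\tilde m}$ on a cylinder if $1/m-1/\tilde m<1/(d+2)$, and the $W^{1,2}_m$ norm controls $[Dh]_{C^{1/4,1/2}}$ if $m>2(d+2)$. Finitely many applications of \eqref{eq:gain} now give \eqref{eq:Holder}.
\end{proof}

\subsection{Flattening the boundary}
We use the coordinates of Assumption \ref{as:domain} at a boundary point. Fix $\chi\in C_0^\infty(\R^{d-1})$, supported in the unit ball and with integral one. For a Lipschitz function $h(y')$, put
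\[
\mathcal Eh(y)=y_d\int h(y'-y_dz)\chi(z)\,dz.
\]
Integration by parts gives $D_j\mathcal Eh=\int h(y'-y_dz)\chi_j(z)\,dz$, where $\chi_j=D_j\chi$ for $j<d$ and $\chi_d=\chi-\Div(z\chi)$. Thus $\mathcal Eh$ has one more bounded derivative than $h$, and
\[
\mathcal Eh=0,\qquad D_d\mathcal Eh=h\quad\text{on }\{y_d=0\}.
\]
Let $\mu(y')=(-\nabla\phi(y'),1)$, so that $n=-\mu/|\mu|$. Define
\[
\Phi(y)=(y',\phi(y'))+\mathcal E\mu(y).
\]
Then $\Phi\in C^{2,1}$, $\Phi(0)=0$, and $D\Phi(0)=I$. Also $\Phi^d-\phi(\Phi')=y_d(1+O(|y|))$. Hence, for small $\rho$, the map $\Phi$ is a diffeomorphism on $B_\rho$ with $|D\Phi-I|\leq1/2$, and
\begin{equation}\label{eq:image}
\Phi(B_\tau^+)=\Omega\cap\Phi(B_\tau),\qquad B_{\tau/2}\subset\Phi(B_\tau)\subset B_{2\tau}\qquad(\tau\leq\rho).
\end{equation}
We write $u\circ\Phi$ for $u(t,\Phi(y))$.

\begin{lemma}\label{lem:chart}
Let $u\in W^{0,2}_{q_0}(\hQ_{2\rho})^d$ satisfy \eqref{eq:Navier} or \eqref{eq:vorticity-bc}, with $\rho$ small. There is a matrix $\Psi(t,y)$ such that
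\[
U=(I-\Psi)(D\Phi)^T(u\circ\Phi)
\]
satisfies \eqref{eq:Lions} on $Q_\rho\cap\{y_d=0\}$. In the case \eqref{eq:vorticity-bc}, $\Psi=0$. In both cases, on $Q_\rho$,
\begin{equation}\label{eq:chart}
|D\Phi-I|+|\Psi|\leq N\rho,\qquad|D^2\Phi|+|D^3\Phi|+|\partial_t\Psi|+|D\Psi|+|D^2\Psi|\leq N.
\end{equation}
Here $N$ and the smallness of $\rho$ depend only on $d$, $M$, $R_0^*$, and, for \eqref{eq:Navier}, on $\mathcal A$.
\end{lemma}

\begin{proof}
Let $v=(D\Phi)^T(u\circ\Phi)$ and $k<d$. On $\{y_d=0\}$, the vector $e=D_k\Phi$ is tangent to $\partial\Omega$, and $D_d\Phi=\mu$. So $v^d=\mu\cdot u=0$ there, and
\[
0=D_kv^d=D_k\mu\cdot u+\mu\cdot(e\cdot\nabla)u,\qquad D_dv^k=D_k\mu\cdot u+e\cdot(\mu\cdot\nabla)u.
\]
Subtracting gives $D_dv^k=e\cdot(\mu\cdot\nabla)u-\mu\cdot(e\cdot\nabla)u$, which vanishes under \eqref{eq:vorticity-bc}. Under \eqref{eq:Navier}, adding gives
\[
D_dv^k=2D_k\mu\cdot u+2e\cdot\mathbb D(u)\mu=2D_k\mu\cdot u+|\mu|\,e\cdot\mathcal Au=:\mathcal B^{kl}(t,y')v^l.
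\]
The coefficients $\mathcal B^{kl}$ are bounded and Lipschitz in $(t,y')$. Set $\mathcal B^{dl}=0$ and $\Psi=\mathcal E\mathcal B$. On $\{y_d=0\}$ we get $U^d=v^d=0$ and $D_dU^k=D_dv^k-\mathcal B^{kl}v^l=0$. The bounds follow from the properties of $\mathcal E$.
\end{proof}

\section{Stokes equations near a flat boundary}\label{sec:flat}

Let $0<\rho\leq1$, and let $(U,P)\in(\tilde W^{1,2}_{q_0})^d\times W^{0,1}_1$ satisfy
\begin{equation}\label{eq:flat}
\partial_tU-a^{ij}D_{ij}U+\nabla P=F,\qquad F\in X,
\end{equation}
where $a$ satisfies \eqref{eq:elliptic}. We treat two cases together.

In the \emph{interior case}, \eqref{eq:flat} holds in $Q_\rho$, and we put $\sigma=1$.

In the \emph{boundary case}, \eqref{eq:flat} holds in $Q_\rho^+$, $U$ satisfies \eqref{eq:Lions}, and we put $\sigma=\operatorname{sgn}x_d$. We extend $a^{ij}$, $P$, and $U^k,F^k$ $(k<d)$ evenly in $x_d$, and $U^d,F^d$ oddly. By \eqref{eq:Lions}, the extension of $U$ lies in $\tilde W^{1,2}_{q_0}(Q_\rho)^d$.

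With $\sigma_i=1$ for $i<d$ and $\sigma_d=\sigma$, in both cases we have
\begin{equation}\label{eq:reflected}
\partial_tU-\sigma_i\sigma_ja^{ij}D_{ij}U+\nabla P=F\quad\text{in }Q_\rho.
\end{equation}

\begin{proposition}\label{prop:key}
There is $\gamma_0=\gamma_0(d,\nu,s,q,q_0)>0$ with the following property. Suppose that for each cylinder $Q\subset Q_\rho$ there is a matrix $\bar a(t)$ satisfying \eqref{eq:elliptic} and $(|a-\bar a|)_Q\leq\gamma_0$. Then for $0<r<R\leq\rho$,
\[
\norm{D^2U}{X(Q_r)}\leq\tfrac14\norm{D^2U}{X(Q_R)}+N\norm{|F|+|D\Div U|}{X(Q_R)}+N(R-r)^{-d-4}\norm{U}{L_{s,1}(Q_R)}.
\]
\end{proposition}

\begin{proof}
Let $V_{kl}=D_kU^l-D_lU^k$, and fix $1<\ell<\ell_1<\min\{s,q,q_0\}$.

\emph{Step 1. The vorticity equation.} Given $Q\subset Q_R$ and its matrix $\bar a$, define a layered matrix by
\[
b^{ij}=\bar a^{ij},\qquad b^{id}=\sigma(\bar a^{id}+\bar a^{di}),\qquad b^{dj}=0,\qquad b^{dd}=\bar a^{dd}\qquad(i,j<d).
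\]
Then \eqref{eq:reflected} reads
\[
\partial_tU-\mathcal L_bU+\nabla P=\bar F:=F+\sigma_i\sigma_j(a^{ij}-\bar a^{ij})D_{ij}U.
\]
The operator $\mathcal L_b$ commutes with $D_k$ for $k<d$. Also $D_d\mathcal L_bU^l=\mathcal L_bD_dU^l$ for $l<d$. Indeed, $D_d(\sigma D_dU^l)=\sigma D_{dd}U^l$, because in the boundary case $D_dU^l$ vanishes on $\{x_d=0\}$. Taking the curl, we obtain
\[
\partial_tV_{kl}-\mathcal L_bV_{kl}=D_k\bar F^l-D_l\bar F^k\quad\text{in }Q.
\]
By H\"older's inequality,
\begin{equation}\label{eq:Fbar}
(|\bar F|^\ell)_Q^{1/\ell}\leq(|F|^{\ell_1})_Q^{1/\ell_1}+N\gamma_0^{1/\ell-1/\ell_1}(|D^2U|^{\ell_1})_Q^{1/\ell_1}.
\end{equation}

\emph{Step 2. The estimate of $DV$.} Let $\bar r=(r+R)/2$, $0<\kappa\leq1/2$, and $\delta=\kappa(R-r)/(8d)$. Tile $\{t<0\}$ by boxes of size $\delta$, and let $\mathcal G$ consist of those meeting $Q_{\bar r}$. Let $C$ be such a box or a descendant, with size $\tau$, and let $z$ be the center of its top face. Then $C\subset Q_{d\tau}(z)$ and $Q_{d\tau/\kappa}(z)\subset Q_R$. Lemma \ref{lem:osc} on the latter cylinder and \eqref{eq:Fbar} give $\osc(DV;C)\leq H$ on $C$, where
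\[
H=N\bigl(\kappa^{1/2}+\kappa^{-d-2}\gamma_0^{1/\ell-1/\ell_1}\bigr)\mathcal M_{\ell_1}(1_{Q_R}D^2U)+N\kappa^{-d-2}\mathcal M_{\ell_1}(1_{Q_R}F).
\]
For $C\in\mathcal G$, choose a smooth $\vartheta(x)$, compactly supported in the cube of $C$, with $(\vartheta)_C=1$ and $|D^j\vartheta|\leq N\delta^{-j}$ for $j\le2$. Integrating by parts twice, we have on $C$
\[
|(DV)_C|\leq N\osc(DV;C)+|(\vartheta DV)_C|\leq NH+N\delta^{-d-4}\norm{U}{L_{s,1}(Q_R)}.
\]
Lemma \ref{lem:FS} therefore yields
\[
\norm{DV}{X(Q_{\bar r})}\leq N\norm{H}{X}+N\delta^{-d-4}\norm{U}{L_{s,1}(Q_R)}.
\]

\emph{Step 3. Conclusion.} We have $\Delta U^l=D_kV_{kl}+D_l\Div U$. Apply \eqref{eq:Laplace} with $j=2$ and radii $r,\bar r$, then Step 2 and the boundedness of $\mathcal M_{\ell_1}$ on $X$. This gives the asserted inequality with
\[
N\bigl(\kappa^{1/2}+\kappa^{-d-2}\gamma_0^{1/\ell-1/\ell_1}\bigr)
\]
in place of $\frac14$, and with the other constants depending on $\kappa$. Choose $\kappa$ and then $\gamma_0$ so that this factor is at most $\frac14$.
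\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Steps 1 and 2 apply to either boundary condition, and we use them again in Section \ref{sec:B}. Let
\[
\mathsf D=\norm{u}{L_{s,1}(\hQ_R(z_0))}+\norm{f}{L_{s,q}(\hQ_R(z_0))}+\norm{Dg}{L_{s,q}(\hQ_R(z_0))}.
\]
Consider a cylinder $Q_{2\rho}(z_1)\subset Q_R(z_0)$, with $\rho$ small, that is either centered on $\R\times\partial\Omega$ or contained in $\R\times\Omega$. Move $z_1$ to the origin. In the first case, rotate to the coordinates of Assumption \ref{as:domain}, which changes $\nu$ and $\gamma$ by factors depending only on $d$, and take $\Phi,\Psi$ from Lemma \ref{lem:chart}. In the second case, take $\Phi(y)=y$ and $\Psi=0$. Below, $N$ may also depend on $M$, $R_0^*$, and $\mathcal A$, but not on $\rho$.

\emph{Step 1. The transformed system.} Put
\[
J=(I-\Psi)(D\Phi)^T,\qquad U=J(u\circ\Phi),\qquad P=p\circ\Phi,\qquad\tilde a=a\circ\Phi.
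\]
By \eqref{eq:chart} and the chain rule applied to $u=(J^{-1}U)\circ\Phi^{-1}$,
\begin{equation}\label{eq:chain}
(|u|+|Du|)\circ\Phi\leq N(|U|+|DU|),\qquad|(D^2u)\circ\Phi-D^2U|\leq N(\rho|D^2U|+|DU|+|U|).
\end{equation}
Multiply the first equation of \eqref{eq:Stokes} by $J$, and note that $J(\nabla p\circ\Phi)=\nabla P-\Psi\nabla P$. Together with $\Div u=g$, this shows that $(U,P)$ solves \eqref{eq:flat} with coefficients $\tilde a$, and that
\begin{equation}\label{eq:errors}
|F|+|D\Div U|\leq N(\rho|D^2U|+|DU|+|U|)+N(|f|+|Dg|)\circ\Phi+|\Psi\nabla P|.
\end{equation}
In the boundary case $U$ satisfies \eqref{eq:Lions}. We then reflect as in Section \ref{sec:flat}, and extend the terms of \eqref{eq:errors} evenly.

The extended coefficient is $a(t,\Phi(y',|y_d|))$. The map $y\mapsto\Phi(y',|y_d|)$ is $2$-Lipschitz and at most two-to-one, and its Jacobian is at least $2^{-d}$ in absolute value. It sends each ball of radius $\tau$ in $B_\rho$ into a ball $B$ of radius $2\tau$. If $2\rho<R_0$, Assumption \ref{as:VMO} thus gives
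\[
(|\tilde a-[a]_B|)_Q\leq N(d)\gamma
\]
for every cylinder $Q\subset Q_\rho$ and the corresponding ball $B$. The same bound holds in the interior case. We fix $\gamma$ so that $N(d)\gamma\leq\gamma_0$.

\emph{Step 2. The basic inequality.} Let $0<r_1<r_2\leq\rho$ and $\bar r=(r_1+r_2)/2$. By \eqref{eq:Laplace} with $j=0,1$,
\begin{equation}\label{eq:lower}
\norm{|U|+|DU|}{X(Q_{\bar r})}\leq N\rho\norm{D^2U}{X(Q_{r_2})}+N(r_2-r_1)^{-d-2}\mathsf D.
\end{equation}
Proposition \ref{prop:key} with radii $r_1,\bar r$, followed by \eqref{eq:errors} and \eqref{eq:lower}, gives
\begin{equation}\label{eq:basic}
\norm{D^2U}{X(Q_{r_1})}\leq(\tfrac14+N\rho)\norm{D^2U}{X(Q_{r_2})}+N\norm{\Psi\nabla P}{X(Q_{r_2})}+N(r_2-r_1)^{-d-4}\mathsf D.
\end{equation}

\emph{Step 3. Absorption.} Under \eqref{eq:vorticity-bc} we have $\Psi=0$. Choose $\rho_1$ so small that the preceding steps apply and $N\rho\leq\frac14$ for $\rho\leq\rho_1$. The essential point is that
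\[
\norm{D^2U}{X(Q_\rho)}\leq\lambda\norm{D^2U}{L_{q_0}(Q_\rho)}<\infty.
\]
So Lemma \ref{lem:iteration} applies to \eqref{eq:basic}. With \eqref{eq:lower}, it gives
\[
\norm{|U|+|DU|+|D^2U|}{X_\lambda(Q_{\rho/2})}\leq N\rho^{-d-4}\mathsf D\quad\text{for all }\lambda\geq1.
\]
By \eqref{eq:limit}, the same bound holds in $L_{s,q}(Q_{\rho/2})$. Then \eqref{eq:chain} and \eqref{eq:image} yield
\begin{equation}\label{eq:local}
\norm{u}{W^{0,2}_{s,q}(\hQ_{\rho/4}(z_1))}\leq N\rho^{-d-4}\mathsf D.
\end{equation}

\emph{Step 4. Covering.} Let $\rho=\min\{\rho_1,(R-r)/4\}$. Cover the points of $\hQ_r(z_0)$ within distance $\rho/8$ of $\R\times\partial\Omega$ by cylinders $Q_{\rho/4}(z_1)$ centered on the boundary. Cover the other points by interior cylinders, with $\rho/16$ in place of $\rho$. The number of cylinders needed depends only on $d,\rho,R$. Summing \eqref{eq:local} proves the theorem, with a constant that may depend on $q_0$.

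To remove this dependence, put $R'=(r+R)/2$ and $q_1=\min\{s,q\}$. What we have proved shows that $u\in\tilde W^{1,2}_{q_1}(\hQ_{R'}(z_0))^d$. Decreasing $\gamma$ if necessary, apply the result again with $q_1,R'$ in place of $q_0,R$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

We keep the notation of Section \ref{sec:A}, and add $\norm{p}{L_{s,1}(\hQ_R(z_0))}+\norm{G}{L_{s,q}(\hQ_R(z_0))}$ to $\mathsf D$. By the equation, $\nabla p\in L_{s,q}+L_{q_0}$. Hence $\norm{\nabla P}{X(Q_\rho)}$ is finite, and \eqref{eq:basic} holds.

Let $\varphi\in C_0^\infty(Q_R(z_0))$. Since $u\cdot n=0$, integration by parts over $\hQ_R(z_0)$ gives $\int\partial_tu\cdot\nabla\varphi=\int g\,\partial_t\varphi$. By \eqref{eq:compat} and \eqref{eq:Stokes},
\[
\int_{\hQ_R(z_0)}Z\cdot\nabla\varphi\,dxdt=0,\qquad Z:=\nabla p-f-a^{ij}D_{ij}u+G.
\]
This extends to compactly supported $\varphi$ of class $C^1$. Put $H=\nabla P-(\det D\Phi)(D\Phi)^{-1}(Z\circ\Phi)$. In the boundary case, changing variables gives
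\[
\int_{Q_\rho^+}(\nabla P-H)\cdot\nabla\xi\,dydt=0\quad\text{for all }\xi\in C_0^\infty(Q_\rho).
\]
After extending $H$ in the same way as $U$, we obtain $\Delta P=\Div H$ in $Q_\rho$. In the interior case this equation is immediate. By \eqref{eq:chart} and \eqref{eq:chain},
\[
|H|\leq N\rho|\nabla P|+N(|D^2U|+|DU|+|U|)+N(|f|+|G|)\circ\Phi.
\]
Now \eqref{eq:Poisson} with radii $r_1,\bar r$ and \eqref{eq:lower} give, for some $N_1\geq1$ independent of $\rho$,
\begin{equation}\label{eq:pressure}
\norm{\nabla P}{X(Q_{r_1})}\leq N_1\norm{D^2U}{X(Q_{r_2})}+N\rho\norm{\nabla P}{X(Q_{r_2})}+N(r_2-r_1)^{-d-4}\mathsf D.
\end{equation}
Define
\[
\mathsf A(\tau)=\norm{D^2U}{X(Q_\tau)}+(8N_1)^{-1}\norm{\nabla P}{X(Q_\tau)}.
\]
Since $|\Psi|\leq N\rho$, the inequalities \eqref{eq:basic} and \eqref{eq:pressure} imply
\[
\mathsf A(r_1)\leq(\tfrac38+N\rho)\mathsf A(r_2)+N(r_2-r_1)^{-d-4}\mathsf D.
\]
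Take $\rho$ so small that $N\rho\leq\frac18$. As in Step 3, Lemma \ref{lem:iteration} and \eqref{eq:limit} bound $u$, $Du$, $D^2u$, and $\nabla p$ in $L_{s,q}(\hQ_{\rho/4}(z_1))$ by $N\rho^{-d-4}\mathsf D$. The equation then bounds $\partial_tu$. Step 4 completes the proof. \qed

\appendix
\section{The compatibility condition}\label{sec:app}

The estimates of Theorem \ref{thm:B} and \cite[Theorem 2.5]{DK24} fail if $\partial_tg=\Div G$ is imposed only in the open set $\hQ_R(z_0)$. Take $\Omega=\R^d_+$, $z_0=0$, $a^{ij}=\delta^{ij}$, and $\mathcal A=0$. Choose $\chi\in C_0^\infty(\R)$ with $\chi'(0)=1$, and put
\[
h_0=e^{-kx_d}\cos kx_1,\qquad h_1=k\varepsilon\chi(x_d/\varepsilon)\cos kx_1,\qquad h=h_0+h_1.
\]
Then $\Delta h=\Delta h_1$, and $D_dh=0$ on $\{x_d=0\}$. With $\theta(t)=j^{-1}\sin jt$, the smooth functions
\[
u=\theta\nabla h,\qquad g=\theta\Delta h,\qquad p=g-\theta'h,\qquad f=0,\qquad G=\theta'\nabla h_1
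\]
satisfy \eqref{eq:Stokes}, \eqref{eq:Navier}, and $\partial_tg=\Div G$ pointwise. Letting $j\to\infty$ in either estimate for $\partial_tu$ would give
\[
\norm{\nabla h}{L_q(B_r^+)}\leq N\bigl(\norm{h}{L_q(B_R^+)}+\norm{\nabla h_1}{L_q(B_R^+)}\bigr).
\]
As $\varepsilon\to0$, we have $h_1\to0$ in $W^1_q(B_R^+)$, so $\norm{\nabla h_0}{L_q(B_r^+)}\leq N\norm{h_0}{L_q(B_R^+)}$. For large $k$, the left-hand side is of order $k^{1-1/q}$ and the right-hand side is $O(k^{-1/q})$. This is a contradiction.

\begin{thebibliography}{99}

\bibitem{BL76}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, Berlin, 1976.

\bibitem{CK20}
T.~Chang and K.~Kang, \emph{On Caccioppoli's inequalities of Stokes equations and Navier-Stokes equations near boundary}, J. Differential Equations \textbf{269} (2020), 6732--6757.

\bibitem{CLT24}
H.~Chen, S.~Liang, and T.-P. Tsai, \emph{Poisson kernel and blow-up of the second derivatives near the boundary for Stokes equations with Navier boundary condition}, arXiv:2406.15995.

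\bibitem{CLT25}
H.~Chen, S.~Liang, and T.-P. Tsai, \emph{The local regularity theory for the Stokes and Navier--Stokes equations near the curved boundary}, arXiv:2510.13028.

\bibitem{CL10}
W.~Chen and C.~Li, \emph{Methods on nonlinear elliptic equations}, American Institute of Mathematical Sciences, Springfield, MO, 2010.

\bibitem{D12}
H.~Dong, \emph{Solvability of second-order equations with hierarchically partially BMO coefficients}, Trans. Amer. Math. Soc. \textbf{364} (2012), 493--517.

\bibitem{DK11}
H.~Dong and D.~Kim, \emph{$L_p$ solvability of divergence type parabolic and elliptic systems with partially BMO coefficients}, Calc. Var. Partial Differential Equations \textbf{40} (2011), 357--389.

\bibitem{DK18}
H.~Dong and D.~Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5081--5130.

\bibitem{DKP22}
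H.~Dong, D.~Kim, and T.~Phan, \emph{Boundary Lebesgue mixed-norm estimates for non-stationary Stokes systems with VMO coefficients}, Comm. Partial Differential Equations \textbf{47} (2022), 1700--1731.

\bibitem{DK23}
H.~Dong and H.~Kwon, \emph{Interior and boundary mixed norm derivative estimates for nonstationary Stokes equations}, arXiv:2308.09220.

\bibitem{DK24}
H.~Dong and H.~Kwon, \emph{Nonstationary Stokes equations on a domain with curved boundary under slip boundary conditions}, arXiv:2408.17321.

\bibitem{DP21}
H.~Dong and T.~Phan, \emph{Mixed-norm $L_p$-estimates for non-stationary Stokes systems with singular VMO coefficients and applications}, J. Differential Equations \textbf{276} (2021), 342--367.

\bibitem{K07}
N.~V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations \textbf{32} (2007), 453--475.

\bibitem{LSU68}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, American Mathematical Society, Providence, RI, 1968.

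\bibitem{L10}
A.~K. Lerner, \emph{Some remarks on the Fefferman--Stein inequality}, J. Anal. Math. \textbf{112} (2010), 329--349.

\bibitem{S93}
E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, NJ, 1993.

\end{thebibliography}

\end{document}
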